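# When is the Grothendieck ring of a ℤ-valued field trivial?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers and Haskell proved that a ℤ-valued field with definable valuation ring and angular component has trivial Grothendieck ring. For henselian fields of residue characteristic zero we replace their hypothesis by a necessary and sufficient condition on the residue field. The condition is also necessary in mixed characteristic, and we deduce that a discretely valued algebraic extension of $\mathbb Q_p$ has trivial Grothendieck ring only if it is finite. We compute the Grothendieck ring of $k((t))$ whenever $\operatorname{char}k=0$ and all the groups $k^\times/k^{\times n}$ are finite.

## 1. Introduction

"Definable" means definable with parameters. The Grothendieck ring $K_0(M)$ of a structure is zero exactly when some definable set is in definable bijection with itself minus a point [KS]. Its vanishing therefore depends only on the theory of $M$.

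### Previous results

Cluckers and Haskell [CH, Theorem 1] proved that $K_0=0$ for a ℤ-valued field satisfying their condition $(*)$: the valuation ring $R$ and the set $R^{(1)}=\{x\in R:\operatorname{ac}(x)=1\}$ are definable. They also constructed a definable bijection $R^2\setminus\{0\}\to R^2$.

Cluckers [C] extended this to all value groups with a least positive element. He treated iterated Laurent series over $p$-adic and finite fields in the ring language, and over $\mathbb R$ and fields of characteristic $p$ with an angular component added. All these results use a definable $R^{(1)}$.

In residue characteristic zero, Stout and Vermeulen [SV], extending Hrushovski and Kazhdan [HK], map the Grothendieck semiring of a Hensel minimal field onto a quotient of the graded semiring of its leading term sort. This map is an isomorphism under an effectivity hypothesis, which fails for example for $\mathbb Q((t))$. They do not treat mixed characteristic. They announce computations of Grothendieck rings as forthcoming work, which I have not seen. The proofs below do not use [HK] or [SV].

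### New results

Let $k$ be a field, possibly with extra structure. Let $H\le k^\times$ be a definable subgroup, and put $H_n=\{h^n:h\in H\}$.

* A *cone* is a definable subset of $k^a\times k^\times$ that, for some $n\geq1$, is stable under multiplying the last coordinate by $H_n$.
* A definable bijection is *algebraic* if its graph lies in a constructible set over $k$ whose two projections have finite fibres over $\bar k$.

Let $A_H(k)$ be the Grothendieck ring of definable sets of $k$ up to algebraic bijection, modulo the classes of cones. Put $A(k)=A_{k^\times}(k)$. Since $k^\times$ is a cone, $[k]=1$ in $A_H(k)$.

If $k$ is algebraically bounded, all definable bijections are algebraic, so $A_H(k)=K_0(k)/(\text{cones})$. This applies to algebraically closed fields and to henselian fields of characteristic zero [D]. In particular $A(\mathbb C)=K_0(\mathrm{Var}_{\mathbb C})/(\mathbb L-1)$.

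Throughout, $K$ is a complete valued field of characteristic zero with value group $\mathbb Z$ and perfect residue field $k$. Its valuation ring is $R$, with maximal ideal $\mathfrak m=\pi R$, and $\operatorname{ac}(x)=\operatorname{res}(\pi^{-v(x)}x)$. The language $\mathcal L_H$ is the ring language with predicates for $R$, for $\operatorname{ac}^{-1}(H)$, and for $\operatorname{res}^{-1}(Y)$ whenever $Y\subseteq k^a$ is definable.

Taking $H=1$ gives condition $(*)$. Taking $H=k^\times$ and $k$ a pure field gives exactly the sets definable in the ring language, since $R$ is definable there [CH].

**Theorem A.** *There is a surjective ring homomorphism*
$$S:K_0(K,\mathcal L_H)\to A_H(k),\qquad S[\operatorname{res}^{-1}Y]=[Y].$$
*If $\operatorname{char}k=0$, it has a section that is a ring homomorphism. Consequently, if $F$ is any henselian field with angular component, value group elementarily equivalent to $\mathbb Z$, and residue field $k$ of characteristic zero, then*
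$$K_0(F,\mathcal L_H)=0\iff A_H(k)=0 .$$
*For $H=k^\times$ no angular component is needed.*

**Theorem B.** *Suppose that $\operatorname{char}k=0$ and that $k^\times/k^{\times n}$ is finite for every $n$. Put $A=A(k)$. In the language $\mathcal L_{k^\times}$,*
$$K_0(k((t)))\cong\begin{cases}A\oplus(A\otimes\mathbb Q)\,\varepsilon,\quad \varepsilon^2=0,&\text{if $k$ contains all roots of unity,}\\ A&\text{otherwise.}\end{cases}$$
*Here $\varepsilon$ is the class of $R\setminus\{0\}$.*

**Corollary C.**

1. *For every $n\ge1$, the Grothendieck ring of the field $\mathbb C((t_1))\cdots((t_n))$ is $A\oplus(A\otimes\mathbb Q)\varepsilon$, with $A=K_0(\mathrm{Var}_{\mathbb C})/(\mathbb L-1)$. It is nonzero and not reduced.*
2. *A discretely valued algebraic extension $F$ of $\mathbb Q_p$ has $K_0(F)=0$ in the ring language if and only if $[F:\mathbb Q_p]<\infty$.*
3. *If $k$ is an infinite ultraproduct of finite fields, then $K_0(K,\mathcal L_H)=0$ if and only if $H$ is finite. No single ring formula, even with varying parameters, defines a bijection from a set to itself minus a point in $\mathbb Q_p$, or in $\mathbb F_p((t))$, for infinitely many $p$.*
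4. *Let $F$ be any valued field with a least positive value, in which $R$ and an ordering of the residue field are definable. Then $K_0(F)=0$, and there is a definable bijection $R^2\setminus\{0\}\to R^2$. This applies to $\mathbb Q((t))$ and $\mathbb R((t_1))\cdots((t_n))$ in the ring language.*

I do not claim a section of $S$ in mixed characteristic, or a necessary condition for triviality in equal characteristic $p$.

The map $S$ is modelled on Serre's invariant of compact $p$-adic manifolds [Se]. That invariant was made motivic by Loeser and Sebag [LS] and extended to all varieties by Nicaise [N]. The new point is that it extends to definable sets, and survives all definable bijections, once cones are killed. Section 4 adapts the fibration arguments of [DL], and Section 6 uses weak factorization in the manner of [Bi].

## 2. Lifting from the residue field

In this section $F$ is any valued field with a least positive value $v(\pi)$. We assume that the following are definable: $R$, the sets $\operatorname{res}^{-1}Y$, and a subgroup $G\le F^\times$ containing $\pi$ and $1+\mathfrak m$, with $\operatorname{res}(G\cap R^\times)=H$. For $\mathcal L_H$, take $G=\operatorname{ac}^{-1}(H)$.

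Put $\tau=[R]=[\mathfrak m]$ and $\varepsilon=[R\setminus\{0\}]$. As in [CH], the maps
$$(x,y)\mapsto(x,xy),\qquad(x,y)\mapsto(\pi xy,y)\tag{1}$$
split $(R\setminus\{0\})^2$ into two copies of itself. So $\varepsilon^2=0$, and $\tau=1+\varepsilon$ is a unit. For definable $Y\subseteq k^a$ put
$$\iota(Y)=\tau^{-a}[\operatorname{res}^{-1}Y]\in K_0(F).$$
This is additive and multiplicative, and sends a point to $1$.

**Proposition 1.** *The map $\iota$ vanishes on cones. It is invariant under definable bijections that are piecewise rational in both directions. If $F$ is henselian and $\operatorname{char}k=0$, it is invariant under all algebraic bijections, and so gives a ring homomorphism $A_H(k)\to K_0(F)$.*

*Proof.* Let $Y$ be a cone stable under $H_n$. The group
$$G'=\bigcup_{0\le i<n}\pi^i\{g^n:g\in G\}(1+\mathfrak m)$$
is definable and contains $\pi$, and $G'\cap R^\times=\operatorname{res}^{-1}H_n$. Put
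$$T=\{(y,ug):(y,u)\in\operatorname{res}^{-1}Y,\ g\in G'\cap R\}.\tag{2}$$
Multiplying the last coordinate by $\pi$ maps $T$ bijectively onto $T\setminus\operatorname{res}^{-1}Y$. Hence $\iota(Y)=0$.

Let $\varphi:Y\to Y'\subseteq k^b$ be a bijection of either kind, with graph $\Gamma$. By symmetry it suffices to show $\iota(\Gamma)=\iota(Y)$. After a finite definable partition of $Y$, each $\varphi_j(y)$ is a simple root of $P_j(y,\cdot)$, for a polynomial $P_j$ over $k$. In the rational case take $P_j$ linear in the last variable. In characteristic zero, differentiate a nonzero relation until the root is simple.

Lift $P_j$ to $\tilde P_j$ over $R$. By linearity or by Hensel's lemma, $(x,w)\mapsto(x,(\tilde P_j(x,w_j))_j)$ is a bijection $\operatorname{res}^{-1}\Gamma\to\operatorname{res}^{-1}Y\times\mathfrak m^b$. ∎

If $H$ is finite, then $\{1\}$ is a cone, so $K_0(F)=0$. Thus Proposition 1 contains the triviality theorems of [CH] and [C].

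## 3. Definable sets

We return to $K$. Let $a\mapsto\hat a$ be the Teichmüller section $k\to R$, or the inclusion of a coefficient field if $\operatorname{char}k=0$. Every element of $K$ is uniquely a sum $\sum\hat a_i\pi^i$, and we call the $a_i$ its *digits*. Multiplication by $\hat h$ multiplies every digit by $h$.

Digits identify $R/\pi^m$ with $k^m$. The ring operations are then given by polynomials over $k$ in the digits and, if $\operatorname{char}k=p$, their $p$-power roots. The same formulas work for the completed maximal unramified extension $\breve K$, which has valuation ring $\breve R$ and residue field $\bar k$.

Identify $\mathrm{RV}_m=K^\times/(1+\pi^mR)$ with $(R/\pi^m)^\times\times\mathbb Z$ by $\operatorname{rv}_m(x)=(\pi^{-v(x)}x,v(x))$. Let $\mathbf{RV}$ be the structure with sorts $\mathrm{RV}_m\cup\{0\}$. It carries multiplication, the projections, the image of the graph of addition, the structure of $k$, and the image of $\operatorname{ac}^{-1}(H)$.

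We use Basarab's quantifier elimination [Ba, F], which allows extra structure on these sorts [R, Appendix A]:

> Every definable subset of $K^N$ has the form $\{z:(\operatorname{rv}_mf_1(z),\dots,\operatorname{rv}_mf_s(z))\in\Omega\}$, where the $f_i$ are polynomials over $K$ and $\Omega$ is definable in $\mathbf{RV}$.

For $\Omega\subseteq\mathrm{RV}_m^s$ and $\gamma\in\mathbb Z^s$, write $\Omega_\gamma\subseteq((R/\pi^m)^\times)^s$ for the fibre over $\gamma$.

**Lemma 2.** *Let $\Omega\subseteq\mathrm{RV}_m^s$ be definable in $\mathbf{RV}$.*

*(a) Each $\Omega_\gamma$ is definable in $k$. There are $n_0\ge1$ and finitely many affine maps $\ell:\mathbb Z^s\to\mathbb Z$ such that $\Omega_\gamma$ depends only on $\gamma\bmod n_0$ and the signs of the $\ell(\gamma)$.*

*(b) Let $a\in\mathbb Z^s$, and suppose $\Omega_{\gamma+ja}=\Omega_\gamma$ for all $j\in\mathbb N$. Then for some $n$, the set $\Omega_\gamma$ is stable under multiplication by $\hat h^a=(\hat h^{a_1},\dots,\hat h^{a_s})$ for all $h\in H_n$.*

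*Proof.* Let $x_1,x_2,x_3$ have least valuation $\beta$. Their classes satisfy the addition relation exactly when
$$x_1+x_2\equiv x_3\pmod{\pi^{\beta+m}}.\tag{3}$$
So $\mathbf{RV}$ is definable in the disjoint union of the structures $k$ and $(\mathbb Z,+,<)$. There every definable set is a finite union of products. Now (a) follows from Presburger quantifier elimination.

For (b), pass to an $\aleph_1$-saturated elementary extension $(k^*,\mathbb Z^*)$ and fix an infinite $\nu>0$. By saturation, $H_\infty=\bigcap_nH_n^*$ is divisible. So for each $h\in H_\infty$ there is a homomorphism $\phi:\mathbb Z^*/\mathbb Z\to H_\infty$ with $\phi(\nu)=h$.

The maps $(u,\beta)\mapsto(\widehat{\phi(\beta)}u,\beta)$ form an automorphism of $\mathbf{RV}^*$ fixing $\mathbf{RV}$. Indeed, (3) involves only terms with valuation in $[\beta,\beta+m)$, and these are all multiplied by the same unit. The rest of the structure is clearly preserved.

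Hence $\Omega^*_\gamma=\Omega^*_{\gamma+\nu a}$ is stable under $\hat h^a$. The set of $h$ with this property is definable and contains $H_\infty$. By saturation it contains some $H_n^*$. ∎

Varieties are over $K$ and need not be irreducible. Let $V$ be smooth and quasi-affine. Call $X\subseteq V(K)$ *prepared on $V$* if
$$X=\{z\in V(K):(\operatorname{rv}_mf_i(z))_i\in\Omega\}$$
for some units $f_i\in\mathcal O(V)^\times$ and some definable $\Omega$.

Prepared sets are open and form a Boolean algebra. They restrict to prepared sets on smooth subvarieties. By quantifier elimination, a definable subset of $K^N$ restricts to a prepared set on some dense open part of any given subvariety of $\mathbb A^N$.

## 4. The Serre invariant of a cylinder

Let $V\subseteq\mathbb A^N$ be smooth and closed. Fix $b$ and put $V_b=V(\breve K)\cap\pi^{-b}\breve R^N$. The valuation of a tuple is the minimum of the valuations of its entries.

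We use three standard uniform forms of Hensel's lemma. For every sufficiently large constant $e$, depending on $b$ and the given data, they hold for all $z\in V_b$. If $z$ is $K$-rational, they also hold over $K$.

**(H1)** For $j>e$, the sets $V\cap(z+\pi^j\breve R^N)$ and $z+(T_zV\cap\pi^j\breve R^N)$ have the same image modulo $\pi^{2j-e}$.

**(H2)** Let $f:V\to V'$ be étale, with $V'\subseteq\mathbb A^{N'}$ smooth and closed. If $y\in V'$ and $v(y-f(z))\ge j>2e$, then there is a unique $z'\in V$ with $f(z')=y$ and $v(z'-z)>e$. It satisfies $v(z'-z)\ge j-e$.

**(H3)** Let the tuple $q$ generate the ideal of a smooth closed $Z\subseteq V$. If $v(q(z))\ge j>2e$, then $v(z'-z)\ge j-e$ for some $z'\in Z$.

These follow from Newton's lemma in finitely many étale coordinate charts. The constant is uniform because, by the Nullstellensatz, each point of $V_b$ lies in a chart where the relevant denominators and Jacobian minors have bounded valuation.

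For $\mathbf m\in\mathbb N^N$ put $\Lambda_{\mathbf m}=\prod\pi^{m_i}R$. For $C\subseteq V(K)\cap V_b$, let $C_{\mathbf m}$ be its image modulo $\Lambda_{\mathbf m}$, viewed as a set of digit strings. Say that $C$ has *level* $\mathbf m$ if $C=V(K)\cap(C+\Lambda_{\mathbf m})$. Call $C$ a *cylinder* if it has a level $\mathbf m$ for which $C_{\mathbf m}$ is definable in $k$.

Greenberg's theorem [G] says that, for a polynomial system over $R$ or $\breve R$, the exact solutions and the solutions modulo a sufficiently high power of $\pi$ have the same image modulo $\pi^m$. Hence all reductions of a cylinder are definable, and all reductions of $V_b$ are constructible over $k$.

Call $\mathbf m$ *admissible* if $\min m_i>e+1$ and $\max m_i<2\min m_i-e$.

**Lemma 3.** *For a cylinder $C$, the class $s(C)=[C_{\mathbf m}]\in A_H(k)$ is the same for all admissible levels $\mathbf m$ of $C$.*

*Proof.* Raise a smallest entry of $\mathbf m$ by one, to get $\mathbf m'$. This is again admissible, and repeating the step reaches every large constant tuple. So it suffices to compare $\mathbf m$ and $\mathbf m'$.

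By (H1), the fibre of $C_{\mathbf m'}\to C_{\mathbf m}$ through $z\in C$ is the image of $z+(T_zV\cap\Lambda_{\mathbf m})$. Since $\Lambda_{\mathbf m}/\Lambda_{\mathbf m'}\cong k$, the new digit is either arbitrary or uniquely determined. The same alternative holds at $z$ for $(V_b)_{\mathbf m'}\to(V_b)_{\mathbf m}$, because forming $T_zV\cap\Lambda_{\mathbf m}$ commutes with the flat extension $R\to\breve R$.

Thus $C_{\mathbf m}=Y_0\sqcup Y_1$ and $C_{\mathbf m'}=Y_0'\sqcup(Y_1\times k)$, where $Y_0'\to Y_0$ is an algebraic bijection. Finally, $[k]=1$. ∎

The function $s$ is additive and multiplicative.

**Lemma 4.** *Let $f:V\to V'$ and $e$ be as in (H2), and let $C\subseteq V_b$ be a cylinder.*

*(a) For large $m$ we have $s(C)=[E_m]$, where $E_m=\{(z\bmod\pi^{e+1},\,f(z)\bmod\pi^m):z\in C\}$.*

*(b) If $f$ is injective on $C$, then $f(C)$ is a cylinder and $s(f(C))=s(C)$.*

*Proof.* (a) The graph $C^\sharp$ of $f|_C$ is a cylinder in the graph of $f$. For a constant $c$, the class $z\bmod\pi^{m+c}$ determines $f(z)\bmod\pi^m$ on $V_b$. So $C^\sharp_{(m+c,m)}\to C_{m+c}$ is an algebraic bijection, and $s(C^\sharp)=s(C)$.

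By (H2), the pair $(z\bmod\pi^{e+1},f(z)\bmod\pi^m)$ determines $z\bmod\pi^{m-e}$ on $V_b$. So $C^\sharp_{(m-e,m)}\to E_m$ is an algebraic bijection. The levels used are admissible for large $m$.

(b) By (H2), any $y\in V'(K)$ congruent to $f(z)$ modulo $\pi^m$, with $z\in C$, has a preimage congruent to $z$ modulo $\pi^{m-e}$. For large $m$ this preimage lies in $C$. Hence $f(C)$ has level $m$, and injectivity shows that $E_m\to f(C)_m$ is bijective.

This bijection is algebraic. Indeed, fix $y\in V'(\breve K)$. By (H2), every $z\in V_b$ with $f(z)\equiv y\bmod\pi^m$ is congruent modulo $\pi^{e+1}$ to a point of the finite set $f^{-1}(y)$. ∎

In particular, $s$ does not depend on the embedding of $V$ and is unchanged by open immersions.

For an arbitrary smooth variety, a *cylinder* is a finite union of cylinders in affine open subsets. If $C_1,C_2$ are cylinders in affine opens $V_1,V_2$, then $C_1\cap C_2$ is a cylinder in $V_1\cap V_2$, which is closed in $V_1\times V_2$. So $s$ extends additively to these cylinders, and Lemma 4(b) remains true.

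If $V$ is projective, $V(K)$ is a cylinder. Given a finite open cover of $V$, the Nullstellensatz shows that every cylinder is a finite disjoint union of cylinders in members of the cover.

## 5. Proof of Theorem A

Let $V$ be smooth and quasi-affine. A *gauge* is a function $z\mapsto\min_jv(g_j(z))$ on $V(K)$, where the $g_j\in\mathcal O(V)$ are finitely many functions with no common zero on $V$. Gauges are bounded on cylinders.

A finite tuple $\lambda$ of gauges is *proper* if every fibre $\lambda^{-1}(\beta)$ is a cylinder. Proper tuples exist. Write $V$ as a closed subvariety of $\mathbb A^N$ minus the zero set of a tuple $q$, and take $(\min(0,v(z)),v(q(z)))$.

The next lemma is the main step.

**Lemma 5.** *If $X$ is prepared on $V$ and $\lambda$ is proper, then $s(X\cap\lambda^{-1}(\beta))=0$ for all but finitely many $\beta$.*

*Proof.* Let $X$ be given by the units $f=(f_i)$ and the set $\Omega$. Take $n_0$ and the maps $\ell$ from Lemma 2(a). Write $\ell(v(f_1),\dots,v(f_s))=v(g_\ell)$, where $g_\ell$ is a monomial in $\pi$ and the $f_i$.

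By resolution of singularities [Hi], choose a smooth projective compactification $\bar V$ whose boundary $D$ is a simple normal crossing (snc) divisor. We can arrange that each $g_\ell$ extends to a morphism to $\mathbb P^1$, and that each tuple defining a gauge in $\lambda$ extends to a morphism to projective space.

Cover $\bar V$ by finitely many affine charts $W$, with étale coordinates $x:W\to\mathbb A^d$, having the following properties.

* The functions $x_1,\dots,x_r$ define prime divisors whose union is $D\cap W$. So every unit on $V\cap W$ is a unit on $W$ times a monomial in $x_1,\dots,x_r$.
* For each $\ell$, either $g_\ell$ or $g_\ell^{-1}$ is regular on $W$.
* Each gauge has the form $v(g_{j_0})+\min_jv(g_j/g_{j_0})$, where $g_{j_0}$ is a unit on $V\cap W$ and all $g_j/g_{j_0}$ are regular on $W$.

Partition $\bar V(K)$ into finitely many cylinders $Q$, each in one chart. Let $M$ be large. The union $B$ of the sets $\{z\in Q:v(x_i)<M\text{ for all }i\le r\}$ is a cylinder in $V$. The rest of $V(K)$ is the disjoint union of the sets
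$$Q_i=\{z\in Q\cap V(K):v(x_i)\ge M,\ v(x_j)<M\text{ for }j<i\},\qquad i\le r.$$
For all but finitely many $\beta$, the cylinder $C=X\cap\lambda^{-1}(\beta)$ misses $B$. So it suffices to prove $s(C\cap Q_i)=0$.

For $z\in Q_i$ and $h\in k^\times$, (H2) gives a point $h\cdot z\equiv z\bmod\pi^{M-e}$ whose coordinates $x$ are those of $z$, except that $x_i$ is multiplied by $\hat h$. Regular functions on $W$ are bounded and uniformly continuous on $Q$. So for $M$ large, independently of $\beta$,
$$h\cdot z\in Q_i,\qquad\lambda(h\cdot z)=\lambda(z),\qquad\operatorname{rv}_mf(h\cdot z)=\hat h^a\operatorname{rv}_mf(z).$$
Here $a$ is the vector of exponents of $x_i$ in $f_1,\dots,f_s$.

Put $\gamma=(v(f_1(z)),\dots,v(f_s(z)))$. The exponent of $x_i$ in $g_\ell$ is $\ell(a)-\ell(0)$. If it is positive, then $g_\ell/x_i$ is regular on $W$, so $\ell(\gamma)>0$ because $M$ is large. If it is negative, then likewise $\ell(\gamma)<0$. In every case $\ell(\gamma+ja)$ has the same sign for all $j\ge0$. Hence $\Omega_{\gamma+jn_0a}=\Omega_\gamma$ for all $j\ge0$.

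There are only finitely many distinct fibres $\Omega_\gamma$. Lemma 2(b) therefore gives a single $n$ such that $C\cap Q_i$ is stable under $z\mapsto h\cdot z$ for all $h\in H_n$.

Apply Lemma 4(a) to $x$ and $C\cap Q_i$, at a large level $m'$. The set $E_{m'}$ is stable under multiplying all digits of $x_i$ by an element of $H_n$. These digits are not all zero, because $C\cap Q_i$ is a cylinder in $V\cap W$, where $x_i$ is a unit. Split $E_{m'}$ according to the position of the first nonzero digit of $x_i$, and divide the later digits of $x_i$ by that one. Each piece becomes a cone, so $[E_{m'}]=0$. ∎

Define
$$\sigma(V,X)=\sum_\beta s(X\cap\lambda^{-1}(\beta)).$$
This does not depend on $\lambda$. Indeed, for another proper tuple $\lambda'$, each fibre of $\lambda$ is a finite union of fibres of the proper tuple $(\lambda,\lambda')$. Clearly $\sigma$ is multiplicative, and $\sigma(V,X)=s(X)$ if $X$ is a cylinder.

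**Lemma 6.** *The function $\sigma$ has the following properties.*

*(a) It is additive in $X$.*

*(b) If $Z\subseteq V$ is smooth and closed, then $\sigma(V,X)=\sigma(Z,X\cap Z)+\sigma(V\setminus Z,X\setminus Z)$.*

*(c) Let $p:W\to V$ be a finite étale map of irreducible varieties. If $\Gamma$ is prepared on $W$, $p$ is injective on $\Gamma$, and $p(\Gamma)$ is prepared on $V$, then $\sigma(W,\Gamma)=\sigma(V,p(\Gamma))$.*

*Proof.* Part (a) is clear. For (c), the tuple $\lambda\circ p$ is proper because $p$ is finite. Apply Lemma 4(b) to each fibre.

For (b), let $q$ generate the ideal of $Z$, and put $\mu=v(q)$. For any cylinder $C$ we claim that
$$s(C\cap\{\mu\ge M\})=s(C\cap Z)\quad\text{for large }M.$$
We may assume that $V$ is affine and that the entries of $q$ are among its coordinates. Let $\mathbf m$ equal $M$ on these coordinates and $M-e$ on the others. For large $M$ this is an admissible level of both cylinders, in $V$ and in $Z$ respectively. By (H3) they have the same reduction, which proves the claim.

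It follows that $s(C)=s(C\cap Z)+\sum_js(C\cap\{\mu=j\})$. Take $C=X\cap\lambda^{-1}(\beta)$ and sum over $\beta$. Since $\lambda$ is proper on $Z$ and $(\lambda,\mu)$ is proper on $V\setminus Z$, we obtain (b). ∎

**Lemma 7.** *Let $\sigma$ be any function on prepared pairs, with values in an abelian group, that satisfies (a)–(c) of Lemma 6. Then there is an additive map on $K_0(K,\mathcal L_H)$ sending $[X]$ to $\sigma(V,X)$ whenever $X$ is prepared on $V\subseteq\mathbb A^N$.*

*Proof.* A *stratification* is a finite partition of $\mathbb A^N$ into smooth subvarieties $T_1,T_2,\dots$ such that each $T_1\cup\dots\cup T_i$ is closed. By noetherian induction, we can choose one on whose strata finitely many given definable sets are prepared, and for which finitely many given subvarieties are unions of strata.

Suppose $X$ is prepared on $V$ and $V$ is a union of strata. Removing the strata in order and using (b) gives $\sigma(V,X)=\sum_i\sigma(T_i,X\cap T_i)$. For an arbitrary definable $X$, take the right side as the definition of $\sigma(X)$. Common refinements show that this is well defined, and it is additive by (a).

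To prove invariance under definable bijections, we pass to graphs. It suffices to show $\sigma(\Gamma)=\sigma(p(\Gamma))$ when $p$ is a coordinate projection that is injective on $\Gamma$. We use induction on the dimension of the Zariski closure of $\Gamma$, which we may assume irreducible.

By generic smoothness, this closure has a smooth dense open subset $W$ on which $\Gamma$ is prepared and which $p$ maps smoothly onto a smooth variety $V$. The set $\Gamma\cap W$ is nonempty and open in $W(K)$. By injectivity and the implicit function theorem, the relative dimension is zero.

After shrinking $V$ and replacing $W$ by its preimage, $p$ is finite étale and $p(\Gamma\cap W)$ is prepared on $V$. Apply (c) to $\Gamma\cap W$ and induction to $\Gamma\setminus W$. ∎

Lemmas 6 and 7 give an additive map $S:K_0(K,\mathcal L_H)\to A_H(k)$. It is a ring homomorphism because $\sigma$ is multiplicative.

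To compute $S[\operatorname{res}^{-1}Y]$, partition $Y$ and translate the pieces so that $Y\subseteq(k^\times)^a$. Then $\operatorname{res}^{-1}Y$ is a prepared cylinder in $\mathbb G_m^a$. Computing $s$ in $\mathbb A^a$ gives $[Y\times k^{a(m-1)}]=[Y]$.

So $S$ is surjective and $S(\tau)=1$. If $\operatorname{char}k=0$, the homomorphism $\iota$ of Proposition 1 is a section.

Finally, a field $F$ as in Theorem A is elementarily equivalent to $k((t))$ in $\mathcal L_H$, by the Ax–Kochen–Ershov theorem and its version with angular components [P]. This proves Theorem A. ∎

## 6. Proof of Theorem B

Now $K=k((t))$, $H=k^\times$ and $A=A(k)$. Put $P_n=K^{\times n}$. This group contains $1+\mathfrak m$, and its index $i_n$ in $K^\times$ is finite and divisible by $n$.

### 6.1. A normal form

For $g\in K$, write $\bar g\in\mathbb P^1(k)$ for its reduction.

**Lemma 8.** *If $X$ is prepared on $V$, there are $n$ and finitely many units $g_j$ on $V$ such that membership of $z$ in $X$ is a condition, definable in $k$, on the reductions $\overline{g_j(z)}$ and the cosets $g_j(z)P_n$.*

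*Proof.* Presburger sets are semilinear [GS]. So by Lemma 2(a), $\mathbb Z^s$ is a finite union of sets $L=\gamma+\mathbb Na_1+\dots+\mathbb Na_l$ on which the fibre of $\Omega$ is constant. In residue characteristic zero, quantifier elimination needs only $\mathrm{RV}_1$, and throughout this section we take $m=1$ in the definition of a prepared set.

Fix $L$. After a monomial change of the $f_i$, the $a_j$ generate a subgroup of finite index in $\mathbb Z^b\times0$ for some $b$. By Lemma 2(b), $\Omega_\gamma$ is stable under $(k^{\times n})^b\times1$ for some $n$. So over $L$, membership depends only on the cosets $f_iP_n$ for $i\le b$ and the residues of $t^{-\gamma_i}f_i$ for $i>b$.

The condition $(v(f_i))_i\in L$ is a Boolean combination of congruences and of inequalities $v(g)\ge0$, with $g$ a monomial in $t$ and the $f_i$. Congruences can be read from cosets, and inequalities from reductions. ∎

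### 6.2. Generators

Put $\varepsilon_n=[P_n\cap R]$. By scaling, $cP_n\cap R$ and $cP_n\cap\mathfrak m$ have class $\varepsilon_n$ for every $c\in K^\times$. Hence $\varepsilon_n=(i_{nm}/i_n)\varepsilon_{nm}$. So $1/i_n\mapsto\varepsilon_n$ defines an additive map $\mathbb Q\to K_0(K)$.

The maps (1), with $t^n$ in place of $\pi$, show that $\varepsilon_n^2=0$. Hence all products $\varepsilon_n\varepsilon_m$ vanish. Together with $\iota$, this gives a ring homomorphism
$$\theta:A\oplus(A\otimes\mathbb Q)\varepsilon\to K_0(K).$$
Each nonempty valuation level of $P_n$ is a scaled copy of $\operatorname{res}^{-1}(k^{\times n})$. Therefore
$$S(\varepsilon_n)=S(cP_n)=0,\qquad S(K)=1.\tag{4}$$

**The map $\theta$ is surjective.** It suffices to treat a set $X$ as in Lemma 8. By [Hi], $V$ is open in a regular projective flat $R$-scheme $\mathcal V$ such that $\mathcal V\setminus V$ is an snc divisor and each $g_j$ extends to a morphism $\mathcal V\to\mathbb P^1_R$. Every $K$-point extends to an $R$-point, which lies in the smooth locus of $\mathcal V/R$ because $\mathcal V$ is regular.

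Partition the $k$-points of the smooth locus according to the boundary components through them, and then into finitely many pieces lying in charts. We can arrange that for each piece:

* the chart $\mathcal U$ is open in a hypersurface $\Psi(x_1,\dots,x_d,w)=0$ over $R$, with $\partial\Psi/\partial w$ invertible;
* the horizontal boundary is $x_1\cdots x_r=0$, and $x_1,\dots,x_r$ vanish on the piece;
* each $g_j$ is a unit times a monomial in $t,x_1,\dots,x_r$.

By Lemma 8, $X$ is then a finite disjoint union of sets
$$X'=\{z\in\mathcal U(R):\operatorname{res}z\in Y,\ x_j(z)\in c_jP_n\text{ for }j\le r\},$$
where $Y\subseteq k^{d+1}$ is a definable subset of a piece.

Consider the pairs $(z,z')\in X'\times R^{d+1}$ with the same residue and the same coordinates $x_{r+1},\dots,x_d$. This set is definably isomorphic to $X'\times\mathfrak m^{r+1}$. By Hensel's lemma it is also isomorphic to $\operatorname{res}^{-1}Y\times\prod_{j\le r}(c_jP_n\cap\mathfrak m)$. So
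$$[X']=\tau^{d-r}\iota(Y)\,\varepsilon_n^r,$$
which lies in the image of $\theta$.

**The case of a missing root of unity.** Suppose that $k$ has no primitive $l^{r+1}$-th root of unity, for some prime $l$ and some $r\geq 0$. We argue as in [C, Lemma 1].

If $l^r\mid n$, then $P_n$ has no element of order $l$. So $x\mapsto x^l$ gives $\varepsilon_n=\varepsilon_{nl}$. On the other hand $\varepsilon_n=[P_n:P_{nl}]\varepsilon_{nl}$, and $1<[P_n:P_{nl}]\le i_l$.

Thus the integer $i_l!$ kills the image of $\mathbb Q$. That image is divisible, so it is zero. Hence $\iota$ is surjective, and it is an isomorphism by Theorem A.

### 6.3. A second invariant

Assume from now on that $k$ contains all roots of unity. We construct an additive map $\Phi:K_0(K)\to A\otimes\mathbb Q$ that detects the $\varepsilon$-part.

Let $X$ be prepared on an irreducible $V$ of dimension $d$. Call a smooth projective snc compactification $\bar V$ *adapted* if, for some presentation as in Lemma 8, all $g_j$ extend to morphisms $\bar V\to\mathbb P^1$. Let $D$ be its boundary and $D^\circ$ the smooth locus of $D$.

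Let $y\in\bar V(K)$, and let $x_1,\dots,x_r$ be local equations of the components of $D$ through $y$. Near $y$ the reductions $\bar g_j$ are constant. So near $y$, the set $X$ is a union of sets $\{x_1\in c_1P_n,\dots,x_r\in c_rP_n\}$. Let $\delta(y)$ be the proportion of elements of $(K^\times/P_n)^r$ that occur.

The number $\delta(y)$ is independent of $n$ and of the local equations. The function $\delta$ is definable and takes finitely many values. On $V(K)$ it is the indicator function of $X$. Put
$$\partial(V,X)=\sum_{\alpha\in\mathbb Q}\alpha\,S\{y\in D^\circ(K):\delta(y)=\alpha\},\qquad\Phi(V,X)=d\,S(X)+\partial(V,X).$$
Here $S$ is computed on affine pieces. For reducible $V$, sum over the components.

**The effect of a blow-up.** Blow up a smooth irreducible $Z\subseteq\bar V$ of codimension $c\geq1$ that has normal crossings with $D$. Take the preimage of $D\cup Z$ as the new boundary.

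Partition $Z$ into pieces along which, in local coordinates, $Z=\{x_j=0:j\in J\}$ and the components of $D$ through the piece are $x_j=0$ for $j\in I$. The exceptional fibre is $\mathbb P^{c-1}$, with coordinates $(u_j)_{j\in J}$. It misses the smooth locus of the new boundary unless $I\subseteq J$. If $I\subseteq J$, it meets that locus in $\{u_j\ne0\text{ for all }j\in I\}$. Using (4), there are three cases with $I\subseteq J$.

* If $I=\emptyset$, this set is $\mathbb P^{c-1}$, and the new $\delta$ is the pullback of the indicator function of $X$. These pieces together contribute $c\,S(X\cap Z)$.
* If $|I|=1$, this set is $\mathbb A^{c-1}$, and the new $\delta$ is the pullback of the old one. The contribution of the piece is unchanged.
* If $|I|\ge2$, the new $\delta$ depends only on the base point and the cosets $(u_j/u_{j'})P_n$ for $j,j'\in I$. Its level sets are finite disjoint unions of products having a coset of $P_n$ as a factor. The contribution is zero, as it was before.

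**Independence of $\bar V$.** If $Z\subseteq D$, then $I\cap J\ne\emptyset$ everywhere. Pieces with $I\not\subseteq J$ then have $|I|\ge2$ and contribute nothing before or after the blow-up. So $\partial$ is unchanged.

We now use weak factorization [AKMW, Theorem 0.3.1], which holds over any field of characteristic zero (see also [Bi]). It connects two smooth projective snc compactifications of $V$ by blow-ups and blow-downs of this kind. The intermediate varieties are snc compactifications, each admitting a morphism to one of the two given ones. They are therefore adapted. So $\partial(V,X)$ is well defined, and $\Phi$ satisfies property (a) of Lemma 6.

**Property (b).** Let $Z_0\subset V$ be smooth, closed and irreducible, of codimension $c\geq 1$. Choose an adapted $\bar V$ in which its closure $Z$ is smooth and has normal crossings with $D$. Then $I\cap J=\emptyset$ everywhere. Also $Z$ is an adapted compactification of $Z_0$, whose function $\delta$ is the restriction of that of $\bar V$. The blow-up calculation gives
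$$\partial(V\setminus Z_0,X\setminus Z_0)=\partial(V,X)-\partial(Z_0,X\cap Z_0)+c\,S(X\cap Z_0).$$
Since $\dim Z_0=d-c$, this is property (b) for $\Phi$.

**Property (c).** Let $p:W\to V$ and $\Gamma$ be as in Lemma 6(c), and put $X=p(\Gamma)$. We must show $\partial(W,\Gamma)=\partial(V,X)$.

Let $g_j$ be units presenting $\Gamma$ as in Lemma 8. Choose $\bar V$ adapted to $X$ such that, for each $j$, the coefficients of the characteristic polynomial of $g_j$ over $V$ define a morphism from $\bar V$ to projective space. Let $p:W'\to\bar V$ be the normalization of $\bar V$ in $W$. The closure of the graph of $g_j$ in $W'\times\mathbb P^1$ is finite and birational over the normal variety $W'$. So $g_j$ extends to a morphism $W'\to\mathbb P^1$.

*Claim: $p$ is étale at every $w\in W'(K)$ in the closure of $\Gamma$ for the valuation topology.*

Let $O\subseteq O'$ be the henselized local rings at $p(w)$ and $w$, and let $x_1\cdots x_r=0$ define $D$ at $p(w)$. By Abhyankar's lemma [SGA1, XIII.5], for some $N$,
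$$O'\subseteq(O\otimes_K\bar K)[x_1^{1/N},\dots,x_r^{1/N}].$$
Since $\mu_N\subseteq K$, the Galois group of the right side over $O$ is $\operatorname{Gal}(\bar K/K)\times\mu_N^r$. The factor $\mu_N^r$ is central, so it preserves $O'$. Let $\Sigma$ be its image in $\operatorname{Aut}(O'/O)$.

Each $\rho\in\Sigma$ induces a homeomorphism germ of $W'(K)$ at $w$ with $p\circ\rho=p$. If $\rho\ne1$, it has no fixed point in $W(K)$ near $w$, because $W\to V$ is étale and $O'$ is a domain.

There is only one prime divisor of $O'$ above each $x_i=0$. So $\rho(g_j)/g_j$ is a unit of $O'$. Its value at $w$ is a character of the finite group $\Sigma$. This value is therefore a root of unity, and so lies in $P_n$. The reductions $\bar g_j$ are constant near $w$. Hence $\rho$ preserves $\Gamma$ near $w$.

Injectivity of $p$ on $\Gamma$ now forces $\Sigma=1$. Then $O'\subseteq O\otimes_K\bar K$, and $O'=O$ because both have residue field $K$. This proves the claim.

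Choose an snc compactification $\bar W\to W'$ that is an isomorphism over the étale locus of $p$. It is adapted to $\Gamma$. By the claim, its function $\delta$ vanishes outside that locus. Inside that locus, the smooth part of the boundary is $p^{-1}(D^\circ)$.

Work over a piece of $D^\circ$ on which $D$ has a local equation $x$, with one $n$ for both $X$ and $\Gamma$. For a coset $\kappa$ of $P_n$, let $X^\kappa$ be the set of points of the piece near which $X$ contains $\{x\in\kappa\}$. Define $\Gamma^\kappa$ in the same way, using $x\circ p$.

Since $p$ is a local homeomorphism on its étale locus and is injective on $\Gamma$, it maps $\Gamma^\kappa$ injectively into $X^\kappa$. To see that it is onto, let $y\in X^\kappa$. Approach $y$ by points of $X$ with $x\in\kappa$, and lift them to $\Gamma$. As $p$ is finite and $K$ is complete, a subsequence of the lifts converges to some $w\in W'(K)$. By the claim, $w\in\Gamma^\kappa$.

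So $S(\Gamma^\kappa)=S(X^\kappa)$. Averaging over $\kappa$ and summing over the pieces proves (c).

**Conclusion.** By Lemma 7, $\Phi$ extends to $K_0(K)$. Let $Y\subseteq(k^\times)^a$ be definable. The set $\operatorname{res}^{-1}Y\times(P_n\cap R)$ has class $\tau^a\iota(Y)\varepsilon_n=\iota(Y)\varepsilon_n$, which $S$ sends to zero.

The compactification $(\mathbb P^1)^{a+1}$ of $\mathbb G_m^{a+1}$ is adapted to this set. On the boundary, $\delta$ equals $1/i_n$ on $\operatorname{res}^{-1}Y\times\{0\}$ and zero elsewhere. Therefore
$$\Phi(\iota(Y)\varepsilon_n)=[Y]\otimes1/i_n.$$
Thus $S\theta(\xi+\eta\varepsilon)=\xi$ and $\Phi\theta(\eta\varepsilon)=\eta$ for all $\xi\in A$ and $\eta\in A\otimes\mathbb Q$. So $\theta$ is injective, and Theorem B is proved. ∎

## 7. Proof of Corollary C

**(1)** Suppose that $K=k((t))$ falls under the first case of Theorem B, with $k$ a pure field. Then $K$ itself satisfies the hypotheses placed on $k$, and it is algebraically bounded [D].

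A cone over $K$ is a finite disjoint union of sets $Y\times cP_n$, and $[cP_n]=2\varepsilon_n$. So cones generate exactly the ideal $(A\otimes\mathbb Q)\varepsilon$, and $A(K)\cong A(k)$. Induction gives the formula.

The Euler characteristic with compact supports maps $A(\mathbb C)$ onto $\mathbb Z$. Hence $\varepsilon\ne0$.

**(2)** The case of a finite extension is in [CH]. Otherwise the residue field $k\subseteq\bar{\mathbb F}_p$ is infinite. By the quantifier elimination of Section 3, $F$ is elementarily equivalent to its completion. By Theorem A it suffices to show $A(k)\ne0$.

An equation $1=0$ in $A(k)$ would follow from finitely many defining relations. All cones in these relations are stable under a single group $k^{\times n}$. Choose a finite subfield $\mathbb F_q\subseteq k$ containing all the parameters, with $q>n+1$.

The automorphism $x\mapsto x^q$ of $k$ preserves all the sets and bijections involved. So counting $\mathbb F_q$-points respects the disjoint unions and the bijections. The group $\mathbb F_q^{\times n}$ acts freely on the $\mathbb F_q$-points of each cone. We obtain $1\equiv0$ modulo $|\mathbb F_q^{\times n}|>1$, a contradiction.

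**(3)** If $H$ is finite, Proposition 1 gives $K_0=0$. Conversely, if $K_0=0$, then $A_H(k)=0$ by Theorem A.

By Łoś's theorem, the finitely many relations giving $1=0$ hold in almost all of the finite fields. Counting points there gives $1\equiv0$ modulo the order of $H_n$, for a fixed $n$. So $H_n=1$, and $H$ is finite.

A formula that worked for infinitely many $p$ would make the Grothendieck ring of a nonprincipal ultraproduct of the corresponding fields trivial. Its residue field $k$ is an ultraproduct of finite fields and has characteristic zero. We have just shown that $A(k)\ne0$, which contradicts Theorem A.

**(4)** Use Section 2 with $G=F^\times$. The set $k_{>0}$ is a cone. Put $P=\operatorname{res}^{-1}(k_{>0})$, and let $T\subseteq R$ be the corresponding set (2), so that $T\cong T\sqcup P$.

The set $P$ is the disjoint union of $1+P$, $(1+P)^{-1}$ and $1+\mathfrak m$. Thus $P\cong P\sqcup P\sqcup R$, and so $T\cong T\sqcup R$. Hence the unit $\tau$ is zero, and $K_0(F)=0$.

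The construction of the bijection $R^2\setminus\{0\}\to R^2$ in [CH, Theorem 1] uses only the maps (1) and an isomorphism $R^{(1)}\cong R^{(1)}\sqcup R$. It therefore applies with $T$ in place of $R^{(1)}$.

In the examples, use the valuation of the last variable. The ordering of $\mathbb Q$ is defined by sums of four squares. The positive elements for an ordering of an iterated real Laurent series field form a finite union of square classes. ∎
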